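\documentclass{amsart}

\title{The natural boundary of the Goldbach generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{Cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bhowmik and Schlage-Puchta on the
domain of meromorphic continuation of the Goldbach generating function.
The proof also shows that the independence hypotheses on the zeros of the
Riemann zeta function can be removed from that theorem.
\end{abstract}

\maketitle

\section{Introduction and Results}
For $r\geq 2$ let
$G_r(n)=\sum_{k_1+\dots+k_r=n}\Lambda(k_1)\cdots\Lambda(k_r)$ be the weighted
number of ways of writing $n$ as a sum of $r$ prime powers. The mean value of
$G_r$ is governed by the singularities of
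\[
\Phi_r(s)=\sum_{n=1}^\infty\frac{G_r(n)}{n^s}\qquad(\Re s>r),
\]
and so one asks for the domain $\mathcal{D}_r$ of meromorphic continuation of
this series. Egami and Matsumoto \cite{EM} showed that under the Riemann
hypothesis (RH) the function $\Phi_2$ continues to $\Re s>1$, and they
predicted that $\Re s=r-1$ is the natural boundary of $\Phi_r$. Earlier work
on this prediction relies on one of two conjectures about the ordinates of the
non-trivial zeros of $\zeta$. The first was considered by Fujii, and the second
is its quantitative form from \cite{EM}.

\begin{conj}\label{Con:A}
Up to order, a non-zero real number is a sum of two ordinates in at most one
way.
\end{conj}

\begin{conj}\label{Con:B}
For some $\alpha<\pi/2$, all ordinates with $\gamma_1+\gamma_2\neq0$ and
$\{\gamma_1,\gamma_2\}\neq\{\gamma_3,\gamma_4\}$ satisfy
$|\gamma_1+\gamma_2-\gamma_3-\gamma_4|\geq\exp(-\alpha\sum_j|\gamma_j|)$.
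\end{conj}

The case $r=2$ was settled in \cite{EM} under RH and Conjecture~\ref{Con:B}.
Bhowmik and Schlage-Puchta \cite[Theorem~2]{BS} improved this as follows; see
also the account in \cite{EM2}. Here $\rho_1=\frac12+14.13\ldots i$ is the
first zero of $\zeta$, and $\sigma_0$ is the infimum of those $\sigma$ for
which only finitely many zeros have real part greater than $\sigma$.

\begin{theo}[Bhowmik and Schlage-Puchta]\label{thm:BS}\
\begin{enumerate}
\item Under RH, the line $\Re s=r-1$ is the natural boundary of $\Phi_r$ for
all $r\geq2$ if and only if this is so for $r=2$.
\item Under RH and Conjecture~\ref{Con:A}, the line $\Re s=1$ is the natural
boundary of $\Phi_2$.
\item Under RH, the point $2\rho_1$ is a singularity of $\Phi_2$,
and\footnote{The factor in front of $|\Phi_2|$ is misprinted in the arXiv
version of \cite{BS}. We state the form which is proved and used there.}
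\begin{equation}\label{eq:pole}
\lim_{\eta\searrow0}\eta\,|\Phi_2(2\rho_1+\eta)|>0.
\end{equation}
\item Under Conjecture~\ref{Con:B},
$\{\Re s>2\sigma_0\}\subseteq\mathcal{D}_2\subseteq\{\Re s>1\}$.
\end{enumerate}
\end{theo}

We prove the following statement, which contains all four parts and involves
neither conjecture.

\begin{theo}\label{thm:Boundary}\
\begin{enumerate}
\item Under RH, for every $r\geq2$ the function $\Phi_r$ is meromorphic in
$\Re s>r-1$ and has the line $\Re s=r-1$ as its natural boundary.
\item Under RH, \eqref{eq:pole} holds.
\item Unconditionally,
$\{\Re s>2\sigma_0\}\subseteq\mathcal{D}_2\subseteq\{\Re s>1\}$.
\end{enumerate}
\end{theo}

Throughout, $\rho=\beta+i\gamma$ and $\rho'=\beta'+i\gamma'$ run over the
non-trivial zeros, counted with multiplicity. We also recover the
$\Omega$-result of \cite{BS}.

\begin{Cor}
Under RH,
\[
\Delta_r(x):=\sum_{n\leq x}G_r(n)-\frac{x^r}{r!}
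+r\sum_\rho\frac{x^{\rho+r-1}}{\rho(\rho+1)\cdots(\rho+r-1)}=\Omega(x^{r-1}).
\]
\end{Cor}

All of this is read off from a single series of simple fractions,
\[
B(s)=\sum_{\rho,\rho'}\frac{\Gamma(\rho)\Gamma(\rho')}{s-\rho-\rho'}.
\]

\begin{theo}\label{thm:Rep}
Suppose that $r=2$ or that RH holds. Then
$\Gamma(s)\Phi_r(s)-\binom r2B(s-r+2)$ continues meromorphically to
$\Re s>r-3/2$.
\end{theo}

To prove Theorem~\ref{thm:Rep} we raise a formula of Hardy and Littlewood
\cite{HL} to the $r$-th power and integrate along the real axis. This takes the
place of both the circle method in \cite{BS} and the Mellin--Barnes expansion
in \cite{EM}. The same formula was squared by Languasco and Zaccagnini
\cite{LZ} to evaluate Ces\`aro means of $G_2$, and the weights
$\Gamma(\rho)\Gamma(\rho')$ already occur in \cite{BS,BKP,LZ}. Since these
weights are absolutely summable, dominated convergence replaces the explicit
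estimates of \cite{BS}, and the only zero whose value we need is $\rho_1$. The
conjectures are removed by Lemma~\ref{Lem:Phase}, which to our knowledge is
new: high pairs of zeros with the same sum cannot cancel, because their weights
point into a common half-plane.

Proofs of RH have recently been announced, see \cite{Liu,RH}; we make no use of
them. A reader who takes RH as known may omit Lemma~\ref{Lem:Unique} and the
proof of Theorem~\ref{thm:Boundary}(3), since that part is then the case $r=2$
of part (1).

\section{Proof of Theorem~\ref{thm:Rep}}

We begin by listing the classical facts on zeros used in this section and the
next. They are Theorems 9.2, 9.12, 3.8 and 9.17 of \cite{Ti}. The last two are
trivial under RH.
\begin{itemize}
\item[(Z1)] There are $\Oh(\log(|T|+2))$ zeros with $|\gamma-T|\leq1$.
\item[(Z2)] (Littlewood) The distance from $T$ to the nearest ordinate tends to
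$0$ as $|T|\to\infty$.
\item[(Z3)] We have $\min(\beta,1-\beta)\gg1/\log|\gamma|$.
\item[(Z4)] (Carlson) For each $\sigma>1/2$ there is some $\theta<1$ such that
the number $N(\sigma,T)$ of zeros with $\beta>\sigma$ and $|\gamma|\leq T$ is
$\Oh(T^\theta)$.
\end{itemize}
From (Z1) and Stirling's formula we get
\begin{equation}\label{eq:tail}
\sum_{|\gamma|\geq T}|\Gamma(\rho)|\ll e^{-T}\qquad(T\geq0).
\end{equation}
Put $L=\log2\pi$ and
\[
S(t)=\sum_{n=1}^\infty\Lambda(n)e^{-nt},\qquad
Z(t)=\sum_\rho\Gamma(\rho)t^{-\rho},\qquad
A(s)=\sum_\rho\frac{\Gamma(\rho)}{s-\rho}.
\]
By \eqref{eq:tail} the function $A$ is meromorphic in $\C$.

\begin{lemm}[Hardy and Littlewood]\label{Lem:HL}
For $0<t\leq1$ we have $S(t)=t^{-1}-Z(t)-L+\Oh(t^{1/2})$.
\end{lemm}
\begin{proof}
In
\[
S(t)=-\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
\frac{\zeta'}{\zeta}(z)\Gamma(z)t^{-z}\,dz
\]
move the path to $\Re z=-1/2$, crossing the critical strip at heights $\pm T$
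where $\zeta'/\zeta\ll\log^2T$ (see \cite[Chapter~17]{Da}). The poles at $1$,
$\rho$ and $0$ give the three main terms. On the new path
$\frac{\zeta'}{\zeta}(z)\ll\log(|z|+2)$, so the remaining integral is
$\Oh(t^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rep}]
For $\Re s>r$ we have
\[
\Gamma(s)\Phi_r(s)=\int_0^\infty S(t)^rt^{s-1}\,dt,
\]
and the range $t\geq1$ contributes an entire function. For $t\leq1$ the
quantity $t(Z+L)$ is bounded, and under RH it is $\Oh(t^{1/2})$. In both cases
of the theorem, Lemma~\ref{Lem:HL} and the binomial formula therefore give
\[
(tS)^r=1-rt(Z+L)+\binom r2t^2(Z^2+2LZ)+\Oh(t^{3/2}).
\]
Multiply by $t^{s-r-1}$ and integrate over $(0,1)$ term by term, as
\eqref{eq:tail} permits. The result is
\begin{multline}\label{eq:rep}
\Gamma(s)\Phi_r(s)=\binom r2B(s-r+2)+\frac1{s-r}-\frac{rL}{s-r+1}\\
-rA(s-r+1)+r(r-1)LA(s-r+2)+E_r(s),
\end{multline}
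with $E_r$ holomorphic in $\Re s>r-3/2$.
\end{proof}

Although we do not need it, the decomposition of $\Phi_r$ under RH in
\cite[Theorem~4]{BS} follows as well. In $\Re z>-1$ the function
$A(z)-\Gamma(z)\frac{\zeta'}{\zeta}(z)$ has only the simple poles $0$ and $1$.
Comparing \eqref{eq:rep} for $r$ and for $2$, we see that
\[
\Phi_r(s)-\binom r2\frac{\Gamma(s-r+2)}{\Gamma(s)}\Phi_2(s-r+2)
-r(r-2)\frac{\Gamma(s-r+1)}{\Gamma(s)}\frac{\zeta'}{\zeta}(s-r+1)
\]
is holomorphic in $\Re s>r-3/2$ apart from at most simple poles at $r$ and
$r-1$. So it equals $a\zeta(s-r+1)+b\zeta(s-r+2)+R(s)$, with constants $a,b$
and with $R$ holomorphic there. The two quotients of gamma functions are
rational. All terms other than $R$ are bounded in $\Re s\geq r+1$, so by
compactness $R$ is bounded in each half-strip $\Re s\geq r-3/2+\epsilon$,
$T\leq\Im s\leq T+1$.

\section{Proof of Theorem~\ref{thm:Boundary}}

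Let $W$ be the set of all sums $\rho+\rho'$. For $w\in W$ put
\[
c(w)=\sum_{\rho+\rho'=w}\Gamma(\rho)\Gamma(\rho'),\qquad
h(w)=\min_{\rho+\rho'=w}|\gamma|.
\]
A bounded part of $W$ contains only finitely many points with $h(w)$ below a
given bound. By \eqref{eq:tail},
\begin{equation}\label{eq:B}
B(s)=\sum_{c(w)\neq0}\frac{c(w)}{s-w},\qquad
\sum_w|c(w)|<\infty,\qquad c(w)\ll e^{-h(w)}.
\end{equation}
The first lemma is the classical argument for such series, which goes back to
Poincar\'e and Goursat. The idea of the second is taken from
\cite[Lemma~3]{BS}.

\begin{lemm}\label{Lem:Limit}
Let $w_0\in W$ have real part $1$, and suppose that $c(w)=0$ for all $w\in W$
near $w_0$ with $\Re w>1$. Then $\eta B(w_0+\eta)\to c(w_0)$ as
$\eta\searrow0$.
\end{lemm}
\begin{proof}
For small $\eta$ we have $|\eta/(w_0+\eta-w)|\leq1$ whenever $c(w)\neq0$, and
this quotient tends to $0$ unless $w=w_0$. Now apply dominated convergence.
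\end{proof}

\begin{lemm}\label{Lem:Dense}
Every point of the line $\Re s=1$ is an accumulation point of
$W\cap\{\Re s\geq1\}$.
\end{lemm}
\begin{proof}
Let $\kappa$ be real and $0<\epsilon<1$. By (Z4) there are arbitrarily large
$T$ such that no zero with $\beta>\frac12+\epsilon$ has its ordinate within
$|\kappa|+1$ of $\pm T$. For such a $T$, (Z2) provides zeros with
$|\gamma-T-\kappa|<\epsilon$ and $|\gamma'+T|<\epsilon$. Reflecting them in the
critical line if necessary, we may assume $\beta,\beta'\geq\frac12$. Then
$\Re(\rho+\rho')\geq1$ and $|\rho+\rho'-1-i\kappa|<4\epsilon$. Hence the
closure of our set contains the whole line, which implies the lemma.
\end{proof}

Under RH and Conjecture~\ref{Con:A} the next lemma is obvious, as then $c(w)$
is a positive multiple of a single product $\Gamma(\rho)\Gamma(\rho')$ for
every $w\neq1$. We prove it without any hypothesis.

\begin{lemm}\label{Lem:Phase}
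For each $K$, only finitely many $w\in W$ with $|w|\leq K$ have $c(w)=0$.
\end{lemm}
\begin{proof}
Implied constants may depend on $K$. It suffices to show that $c(w)\neq0$ when
$T=h(w)$ is large. In each representation $w=\rho+\rho'$ the two ordinates then
have opposite signs, so $c(w)=2\sum^*\Gamma(\rho)\Gamma(w-\rho)$, where
$\sum^*$ runs over the representations with $\gamma>0$. All of these have
$\gamma\geq T$, and at least one has $\gamma\leq T+K$. The reflection formula
and Stirling's formula give
\[
\Gamma(\rho)\Gamma(w-\rho)
=\frac{\pi}{\sin\pi(w-\rho)}\,\frac{\Gamma(\rho)}{\Gamma(\rho+1-w)}
=2\pi e^{-i\pi w/2}e^{i\pi\rho}\gamma^{w-1}\big(1+\Oh(1/\gamma)\big).
\]
Since $\Re w<2$, we have $(\gamma/T)^{w-1}=1+\Oh((\gamma-T)/T)$ for all
$\gamma\geq T$. Thus
\[
\frac{c(w)}{4\pi e^{-i\pi w/2}e^{-\pi T}T^{w-1}}
=\sum\nolimits^*e^{-\pi(\gamma-T)}
\Big(e^{i\pi\beta}+\Oh\Big(\frac{1+\gamma-T}{T}\Big)\Big).
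\]
By (Z1) there are $\Oh(\log^2(T+k))$ terms with $k\leq\gamma-T<k+1$, so the
errors add up to $\Oh(T^{-1}\log^2T)$. Every main term has positive imaginary
part, because $0<\beta<1$. For a term with $\gamma\leq T+K$ this imaginary part
is $\gg1/\log T$, by (Z3). Hence the right-hand side is not zero for large $T$.
\end{proof}

\begin{proof}[Proof of part (1)]
Under RH the set $W$ lies on the line $\Re s=1$, so $B$ is holomorphic to the
right of it. By Lemmas~\ref{Lem:Dense} and~\ref{Lem:Phase} the points with
$c(w)\neq0$ are dense on the line, and by Lemma~\ref{Lem:Limit} the function
$B$ is unbounded near each of them. The poles of a meromorphic function are
isolated, so the line is the natural boundary of $B$. Theorem~\ref{thm:Rep}
carries this over to $\Phi_r$.
\end{proof}

\begin{proof}[Proof of part (2)]
Under RH, all terms on the right of \eqref{eq:rep} except the first are
holomorphic at $s_r=2\rho_1+r-2$. By Lemma~\ref{Lem:Limit},
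\begin{equation}\label{eq:limit}
\lim_{\eta\searrow0}\eta\,\Phi_r(s_r+\eta)
=\binom r2\frac{c(2\rho_1)}{\Gamma(s_r)},
\end{equation}
and we must show that $c(2\rho_1)\neq0$. Write $\rho_1=\frac12+i\tau$. The
pairs $\rho=\rho'=\rho_1$ contribute at least $|\Gamma(\rho_1)|^2$ in modulus.
In any other pair with sum $2\rho_1$, one ordinate is at most $-\tau$ and the
other is at least $3\tau$. The even function
\[
\phi(y)=|\tfrac12+iy|^2\,|\Gamma(\tfrac12+iy)|
=(\tfrac14+y^2)\sqrt{\pi/\cosh\pi y}
\]
decreases for $y\geq2$, and under RH we have
$\sum_\rho|\rho|^{-2}=2\sum_\rho\Re\frac1\rho=0.046\ldots<1$
(see \cite[Chapter~12]{Da}). So the other pairs together contribute at most
\[
\phi(\tau)\phi(3\tau)\leq15^2\cdot45^2\cdot\sqrt2\,e^{-14\pi}\,
|\Gamma(\rho_1)|^2<|\Gamma(\rho_1)|^2.\qedhere
\]
\end{proof}

Without RH the set $W$ might accumulate to the right of $\Re s=1$. Some care is
then needed, since by an example of Wolff the sum of a series of simple
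fractions can have a continuation which is regular at the poles of its terms.
Rapid decay of the coefficients excludes this. Results of this kind are due to
Walsh and Gonchar (see \cite{RS}); we prove the form we need.

\begin{lemm}\label{Lem:Unique}
Let $w_1,w_2,\ldots$ be a bounded sequence of distinct points, and let
$|a_j|^{1/j}\to0$. Suppose that $g$ is holomorphic in a domain $U$ and equals
$\sum_ja_j/(s-w_j)$ on a disc $D\subseteq U$ at positive distance from the set
of the $w_j$. Then $a_k=0$ whenever $w_k\in U$. The same holds for finite sums.
\end{lemm}
\begin{proof}
A finite sum can be padded with zero terms. The functions
\[
P_n(s)=\prod_{j\leq n}(s-w_j),\qquad
f_n(s)=P_n(s)\Big(g(s)-\sum_{j\leq n}\frac{a_j}{s-w_j}\Big)
\]
are holomorphic in $U$. The sequence $|f_n|^{1/n}$ is bounded on each compact
subset of $U$ and tends to $0$ uniformly on $D$. By Hadamard's three circles
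theorem, applied along chains of discs, it tends to $0$ uniformly on each
compact subset of $U$.

Let the disc $|s-w_k|\leq2\delta$ lie in $U$. By Chebyshev's theorem, a monic
polynomial of degree $n$ has modulus at least $(\delta/4)^n$ somewhere in
$[\delta,2\delta]$. Applied to $\prod_{j\leq n}(x-|w_j-w_k|)$, this gives
$\delta_n\in[\delta,2\delta]$ such that $|P_n|\geq(\delta/4)^n$ on the circle
$|s-w_k|=\delta_n$. Integrating $f_n/P_n$ over this circle we obtain
\[
\sum_{j\leq n,\ |w_j-w_k|<\delta_n}a_j\longrightarrow0\qquad(n\to\infty).
\]
Hence $|a_k|\leq\sum_{0<|w_j-w_k|<2\delta}|a_j|$, and this tends to $0$ with
$\delta$.
\end{proof}

\begin{proof}[Proof of part (3)]
Remove from $\C$ the accumulation points of $W$, and let $\mathcal{D}$ be the
component of the remaining open set which contains $\Re s>2$. By
Lemma~\ref{Lem:Dense} we have $\mathcal{D}\subseteq\{\Re s>1\}$. If
$\sigma>\sigma_0$, every $w\in W$ with $\Re w>2\sigma$ has as a summand one of
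the finitely many zeros with $\beta>\sigma$, so these $w$ do not accumulate.
Thus $\{\Re s>2\sigma_0\}\subseteq\mathcal{D}$. By \eqref{eq:B} and
Theorem~\ref{thm:Rep}, both $B$ and $\Phi_2$ are meromorphic in $\mathcal{D}$.
We show that $\mathcal{D}_2=\mathcal{D}$.

Suppose that $\Phi_2$ continues along a path which leaves $\mathcal{D}$, for the
first time at $s_0$ say. By Theorem~\ref{thm:Rep} there is then a meromorphic
function $g$ on a disc $V$ about $s_0$ which equals $B$ on some disc $D$ with
closure in $(V\cap\mathcal{D})\setminus W$. Fix $K$ with $V\subseteq\{|s|<K\}$.
For $\sigma\geq1$ let $U_\sigma$ be the domain obtained from
$V\cap\{\Re s>\sigma\}$ by removing the poles of $g$.

Take $\sigma>1$ so close to $1$ that $D\subseteq U_\sigma$. List the points of
$W$ with $|w|\leq K$ and $\Re w>\sigma$ as $w_1,w_2,\ldots$, in order of
increasing $h$. Every representation of such a point involves a zero with
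$\beta>\sigma/2$. So by (Z1) and (Z4) the number of $j$ with $h(w_j)\leq T$ is
\[
\ll N(\sigma/2,T+K)\log T=o(T).
\]
If the list is infinite, it follows that $h(w_j)/j\to\infty$, and then
$|c(w_j)|^{1/j}\to0$ by \eqref{eq:B}. The terms of $B$ which are not on the
list sum to a function holomorphic in $U_\sigma$. Subtracting this function from
$g$ and applying Lemma~\ref{Lem:Unique}, we find that $c$ vanishes on
$W\cap U_\sigma$. Letting $\sigma\searrow1$ we see that $c$ vanishes on
$W\cap U_1$. Hence $B$ is holomorphic in $U_1$, and $B=g$ there.

Now $s_0$ is an accumulation point of $W\cap\{\Re s\geq1\}$. This follows from
the definition of $\mathcal{D}$ if $\Re s_0>1$, and from Lemma~\ref{Lem:Dense}
if $\Re s_0=1$. By Lemma~\ref{Lem:Phase} we can therefore choose
$w_0\in W\cap V$ with $\Re w_0\geq1$ and $c(w_0)\neq0$ which is not a pole of
$g$. As $w_0\notin U_1$, we have $\Re w_0=1$. But then Lemma~\ref{Lem:Limit}
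gives $c(w_0)=\lim_{\eta\searrow0}\eta g(w_0+\eta)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $\Re s>r$,
\[
\int_1^\infty\frac{\Delta_r(x)}{x^{s+1}}\,dx
=\frac{\Phi_r(s)}s-\frac1{r!\,(s-r)}
+\sum_\rho\frac{r}{\rho\cdots(\rho+r-1)\,(s-r+1-\rho)}.
\]
If $\Delta_r(x)=o(x^{r-1})$, this identity persists for $\Re s>r-1$, and at
$s=s_r+\eta$ the integral is $o(1/\eta)$ as $\eta\searrow0$. The last two terms
are bounded near $s_r$. So the limit in \eqref{eq:limit} would vanish, and we
have shown that it does not.
\end{proof}

\end{document}
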